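\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cf}{\mathcal F}
\newcommand{\ck}{\mathcal K}
\newcommand{\Bu}{\mathcal B_{\mathsf u}}
\newcommand{\vf}{\varphi}
\newcommand{\hE}{\widehat E}
\newcommand{\hH}{\widehat{\mathbf H}}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}

\begin{document}

\title[Discrete branching Markov processes]{A short construction of measure-valued discrete branching Markov processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60J80; Secondary 60J40, 60J35, 60G07}
\keywords{Discrete branching process, branching kernel, standard process, quasi-left continuity, optional projection}

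\begin{abstract}
We give a short proof of the theorem of Beznea and Lupa\c scu that a conservative standard process on a Lusin space, a killing rate and a branching kernel generate a standard branching process on the finite configurations of that space. Their Feller type hypothesis is not needed. The main tool is that the solution of the associated nonlinear equation is continuous along the paths of the base process, a property which passes to finite products and hence to the whole population.
\end{abstract}

\maketitle

\section{Introduction}

Consider particles which move independently in a space $E$, each following a given Markov process $X$, the base process. A particle dies at a rate $c$ depending on its position. If it dies at $x$, it leaves a finite configuration of children with law $B_x$, and the children obey the same rules. The population at a given time is a point of the space $\hE$ of finite configurations of $E$. Its generating functional solves an integrated form of the equation
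\[
\frac{d}{dt}h_t=(\mathcal L-c)h_t+cB\widehat{h_t},
\]
where $\mathcal L$ is the generator of $X$ and $\widehat h(\mu)$ is the product of the values of $h$ at the atoms of $\mu$. This connection goes back to A.~V.~Skorohod \cite{Sk64}, to N.~Ikeda, M.~Nagasawa and S.~Watanabe \cite{INW}, and to M.~L.~Silverstein \cite{Si68}; see also \cite{Ha63}, \cite{DGL02} and \cite{Li11}.

L.~Beznea and O.~Lupa\c scu proved that if $E$ is a Lusin space and $X$ is a conservative standard process, then the semigroup on $\hE$ defined by this equation is the transition function of a standard branching process \cite[Theorem 4.10]{BL16}; see also \cite{BLV20} for a later treatment. They assume a Feller type condition $(*)$, together with some restrictions on $B$ and $c$. Their proof starts from the resolvent and recovers the paths by means of Ray cones, the energy functional, tight capacities and a perturbation of $\mathcal L$.

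In this paper we prove their theorem directly, without the additional assumptions. We write down the particle system on its family tree, where the paths are visibly c\`adl\`ag. What has to be shown is that the system is strong Markov and quasi-left continuous. The classical proofs of these two properties for Feller processes use the continuity of the semigroup only along the paths of the process. In that weak form the Feller property turns out to hold automatically.

The paper is arranged as follows. Section 2 defines continuity along paths and gives two lemmas, one showing what it implies and one showing how to obtain it. Section 3 fixes the notation for configurations and branching kernels. Section 4 contains the construction. The first step is to show that $h_t$ is continuous along the paths of $X$ (Proposition \ref{key}). The second is to build the particle system and to deduce its Markov property from the uniqueness of the solution of the equation (Proposition \ref{tree}). The main result, Theorem \ref{main}, then follows because $\widehat{h_t}$, evaluated on the population, is a finite product with one factor for each particle. In Section 5 we take a superprocess as base process.

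The closest earlier pathwise construction is the piecing out method of \cite[Part II]{INW}, which needs no Feller condition but treats locally compact base spaces. Its extension to Lusin spaces is proposed in \cite[Remark 4.11]{BL16}. On that route one forms products of the killed base process, symmetrizes them and revives the result at each branching time. The strong Markov property and quasi-left continuity must be carried through these operations, and the branching property is proved afterwards. For the revival of general right processes see \cite{Me75}, \cite[\S14]{Sh88} and \cite{We21}. We use none of these results, and we never decompose a stopping time along the tree.

The ingredients of our proof are classical; what we offer is their combination. The labelled tree and the decomposition at the first branching time come from \cite{Ha63}, \cite{Sk64} and \cite{INW}. Lemma \ref{criterion} is the Feller argument of \cite[I.8--I.9]{BG68}, and Lemma \ref{along} is a routine use of the projection theorem of \cite{DM82}. The idea of deriving regularity of a branching process from regularity of the nonlinear semigroup along the spatial motion is in the spirit of the work on superprocesses in \cite{Fi88} and \cite{Dy89}. Other substitutes for the Feller property are studied in \cite{BCR24}.

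No result of \cite{BL16} is used. Apart from basic measure theory and the basic theory of Markov processes, the proof of Theorem \ref{main} relies only on the textbook statement (P) in Section 2. The proofs of Lemma \ref{criterion} and Proposition \ref{equation} are given in the Appendix.

\section{Preliminaries on standard processes and continuity along paths}

Let $E$ be a Lusin topological space, that is, up to homeomorphism, a Borel subset of a compact metric space. We write $D(E)$ for the space of c\`adl\`ag paths $w:[0,\infty)\to E$, with the $\sigma$-algebra generated by the coordinates and the shifts $\theta_s$. By convention $w(0-)=w(0)$.

All transition functions below consist of Borel kernels. Under a given initial law, a process carries the usual augmentation $(\cf_t)$ of its natural filtration. In this Borel setting a \emph{right process} is a normal, right continuous, strong Markov process; see \cite[\S9]{Ge75} or \cite[\S\S7--8]{Sh88} for the equivalent definition by excessive functions. A right process $X$ with life time $\zeta$ is \emph{standard} if, under every initial law, it has left limits on $(0,\zeta)$ and is \emph{quasi-left continuous}: $X_{T_n}\to X_T$ a.s.\ on $[T<\zeta]$ whenever the stopping times $T_n$ increase to $T$. If $\zeta=\infty$ a.s., we call it \emph{conservative}. In that case $X_{S-}=X_S$ a.s.\ for every bounded predictable time $S$.

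If a c\`adl\`ag process is strong Markov and quasi-left continuous, then so is the coordinate process on $D(E)$ under its law, because stopping times and their $\sigma$-algebras pull back to the original space. We therefore realize conservative standard processes on $D(E)$.

Let $X$ be a c\`adl\`ag process on some probability space. We say that a bounded Borel function $f$ is \emph{continuous along $X$} if, almost surely,
\[
\lim_{r\downarrow s}f(X_r)=f(X_s)\quad\text{for all }s\geqslant0,
\qquad
\lim_{r\uparrow s}f(X_r)=f(X_{s-})\quad\text{for all }s>0.
\]
Outside one null set we then have $f(X_{s_n})\to f(\lim_n X_{s_n})$ for every bounded monotone sequence $(s_n)$.

The first lemma says that this property can replace the Feller property. It is proved in Appendix (A1).

\begin{lemma}\label{criterion}
Let $(p_t)_{t\geqslant0}$ be a Markovian transition function on a Lusin topological space $G$. Let $Z$ be a c\`adl\`ag process and $(\PP^z)_{z\in G}$ a probability kernel such that, under $\PP^z$, $Z$ starts at $z$ and is Markov with transition function $(p_t)$. Let $\ck$ be a family of bounded continuous functions on $G$ which is closed under products and contains a countable subfamily separating the points.

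Suppose that $p_tF$ is continuous along $Z$ for all $F\in\ck$ and $t>0$, under every initial law. Then the realization of $Z$ on $D(G)$ is a conservative standard process.
\end{lemma}

To find functions continuous along paths we use the projection theorem \cite[VI.43 and VI.47]{DM82}.

\medskip
\noindent(P) \emph{Let $Y$ be a bounded measurable process on a filtered probability space satisfying the usual conditions. Up to indistinguishability, there are a unique optional process ${}^oY$ and a unique predictable process ${}^pY$ such that ${}^oY_S=E(Y_S\mid\cf_S)$ for all bounded stopping times $S$ and ${}^pY_S=E(Y_S\mid\cf_{S-})$ for all bounded predictable times $S$. If $Y$ is right continuous, so is ${}^oY$. If $Y$ is left continuous, so is ${}^pY$.}

\begin{lemma}\label{along}
Let $(X,P^x)$ be a conservative standard process on $E$, let $\nu$ be an initial law, and let $\xi$ be a bounded measurable function on $D(E)$. Suppose that the process $Y_s:=\xi\circ\theta_s$ is c\`adl\`ag and that $Y_{S-}=Y_S$ $P^\nu$-a.s.\ for every bounded predictable time $S$. Then $f(x):=E^x\xi$ is continuous along $X$ under $P^\nu$.
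\end{lemma}

\begin{proof}
The function $f$ is Borel, so $f(X_s)$ is optional and $f(X_{s-})$ is predictable. By the strong Markov property, $f(X_s)$ is the optional projection of $Y$. If $S$ is bounded and predictable, then $X_S=X_{S-}$ a.s., and therefore
\[
E^\nu(Y_{S-}\mid\cf_{S-})=E^\nu(Y_S\mid\cf_{S-})=E^\nu(f(X_S)\mid\cf_{S-})=f(X_{S-}).
\]
So $f(X_{s-})$ is the predictable projection of $(Y_{s-})$. By (P), almost surely $s\mapsto f(X_s)$ is right continuous and $s\mapsto f(X_{s-})$ is left continuous. These two functions agree outside the countable set of jump times of the path. Hence, for $r<s$,
\[
|f(X_r)-f(X_{s-})|\leqslant\sup_{r<u<s}|f(X_{u-})-f(X_{s-})|,
\]
and the right side tends to $0$ as $r\uparrow s$.
\end{proof}

\section{Finite configurations and branching kernels}

Let $\hE$ be the set of finite sums of Dirac measures on $E$, including the zero measure $\mathbf 0$. It is the topological sum of the symmetric powers $E^{(m)}$, $m\geqslant0$, and is again a Lusin topological space. We fix a Borel injection of $E$ into $[0,1]$ and list the atoms of each configuration, with multiplicity, in the resulting increasing order. This listing is measurable.

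We adjoin to $\hE$ an isolated cemetery point $\Delta$ and write $\hE_\Delta:=\hE\cup\{\Delta\}$. We put $\mu+\Delta:=\Delta$ for all $\mu\in\hE_\Delta$. Functions on $\hE$ are extended by $0$ at $\Delta$, and a sub-probability measure on $\hE$ is completed by placing its missing mass at $\Delta$.

Let $\Bu$ be the set of Borel functions $\vf:E\to[0,1]$. For $\mu=\delta_{x_1}+\dots+\delta_{x_m}$ put
\[
\widehat\vf(\mu):=\vf(x_1)\cdots\vf(x_m),\qquad l_1(\mu):=m,
\]
with $\widehat\vf(\mathbf 0)=1$. For $\vf,\psi\in\Bu$ and $\mu,\nu\in\hE_\Delta$ we have
\begin{equation}\label{hat}
\widehat\vf(\mu+\nu)=\widehat\vf(\mu)\,\widehat\vf(\nu),\qquad
\widehat{\vf\psi}=\widehat\vf\,\widehat\psi,\qquad
|\widehat\vf-\widehat\psi|\leqslant\|\vf-\psi\|_\infty\,l_1 .
\end{equation}

The family
\[
\ck:=\{\widehat\vf:\ \vf\in\Bu\text{ continuous}\}
\]
consists of continuous functions on $\hE_\Delta$ and is closed under products. A countable subfamily separates the points: take $\vf=e^{-g}$, with $g$ in a countable dense set of nonnegative continuous functions on a compact metric space containing $E$. On a Lusin space, a countable separating family of Borel functions generates the Borel $\sigma$-algebra. So, by the monotone class theorem, a probability measure on $\hE_\Delta$ is determined by its integrals over $\ck$.

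A sub-Markovian kernel $N$ on $\hE$ is a \emph{branching kernel} if $N_{\mu+\nu}=N_\mu*N_\nu$ for all $\mu,\nu\in\hE$, where $*$ is the convolution for the addition of configurations. A \emph{branching process} is a right process on $\hE$ whose transition function consists of branching kernels.

\section{Construction of the discrete branching process}

Throughout this section the data are:
\begin{itemize}
\item a conservative standard process $(X,P^x)$ on $E$, with Borel transition function;
\item a bounded Borel function $c\geqslant0$ on $E$;
\item a sub-Markovian kernel $B=(B_x)_{x\in E}$ from $E$ to $\hE$ with $\|Bl_1\|_\infty<\infty$.
\end{itemize}
We put
\[
\beta:=\|c\|_\infty\|Bl_1\|_\infty,\qquad
A_t:=\int_0^tc(X_r)\,dr,\qquad
T^c_tf(x):=E^x\big(e^{-A_t}f(X_t)\big).
\]

We begin with the nonlinear equation. The next statement is obtained by Picard iteration in Appendix (A2).

\begin{proposition}\label{equation}
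For each $\vf\in\Bu$ the equation
\begin{equation}\label{eq}
h_t=T^c_t\vf+\int_0^tT^c_u\big(cB\widehat{h_{t-u}}\big)\,du,\qquad t\geqslant0,
\end{equation}
has exactly one Borel solution $h:[0,\infty)\times E\to[0,1]$, denoted by $h_t=H_t\vf$. If $\vf$ is continuous, then $t\mapsto H_t\vf(x)$ is continuous for each $x\in E$.
\end{proposition}

By Section 3, there is at most one sub-Markovian kernel $\hH_t$ on $\hE$ such that
\begin{equation}\label{Hhat}
\hH_t\widehat\vf=\widehat{H_t\vf}\qquad\text{for all }\vf\in\Bu .
\end{equation}
These are the kernels considered in \cite{BL16}. Their existence is part of Proposition \ref{tree} below.

The following observation takes the place of condition $(*)$.

\begin{proposition}\label{key}
If $\vf\in\Bu$ is continuous and $t>0$, then $H_t\vf$ is continuous along $X$ under every initial law.
\end{proposition}

\begin{proof}
Put $g_u:=cB\widehat{H_u\vf}$. This function is bounded by $\|c\|_\infty$. By Proposition \ref{equation} and dominated convergence, $u\mapsto g_u(x)$ is continuous for each $x$. Equation \eqref{eq} says that $H_t\vf(x)=E^x\xi$, where
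\[
\xi:=e^{-A_t}\vf(X_t)+\int_0^te^{-A_u}g_{t-u}(X_u)\,du .
\]
Shifting the path gives
\[
Y_s:=\xi\circ\theta_s=e^{A_s-A_{s+t}}\,\vf(X_{s+t})+\int_s^{s+t}e^{A_s-A_u}\,g_{s+t-u}(X_u)\,du .
\]
The first exponential is continuous in $s$, and so is the integral, by dominated convergence. Thus $Y$ is c\`adl\`ag and can jump at $s$ only if $X$ jumps at $s+t$. If $S$ is a bounded predictable time, so is $S+t$, and hence $Y_{S-}=Y_S$ a.s. Lemma \ref{along} applies.
\end{proof}

\noindent\textbf{The particle system.}
A \emph{life} started at $x$ is a random triple $(X,\tau,\eta)$ in $D(E)\times(0,\infty]\times\hE_\Delta$, made of a path, a life span and an offspring. Its law $\Pi^x$ is as follows. The path $X$ has law $P^x$. Given $X$, the event $[\tau>t]$ has probability $e^{-A_t}$. Given $(X,\tau)$, the offspring $\eta$ has law $B_{X_\tau}$ if $\tau<\infty$, and $\eta=\mathbf 0$ otherwise. For nonnegative measurable $g$ and $\Psi$, with $g(\cdot,\Delta)=0$, we have
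\begin{align}
\Pi^x\big(g(\tau,\eta);\ \tau\leqslant t\big)&=\int_0^tT^c_u\big(cB\,g(u,\cdot)\big)(x)\,du,\label{death}\\
\Pi^x\big(\Psi(\theta_tX,\tau-t,\eta);\ \tau>t\big)&=T^c_t\big(\Pi^{\bullet}\Psi\big)(x).\label{survival}
\end{align}
The first formula holds because, given $X$, the life span has density $c(X_u)e^{-A_u}$ on $(0,\infty)$. The second follows from $A_{t+u}=A_t+A_u\circ\theta_t$ and the Markov property of $X$ at time $t$.

Particles are labelled by nonempty finite words $v$ of positive integers. Given $\mu\in\hE_\Delta$, attach to the empty word the values $d_\varnothing:=0$ and $\eta_\varnothing:=\mu$, and proceed generation by generation.
\begin{itemize}
\item If $\eta_v$ has the atoms $y_1,\dots,y_k$, then the particles $v1,\dots,vk$ are born at time $d_v$ at these points. If $\eta_v$ is $\mathbf 0$ or $\Delta$, then $v$ has no children.
\item A particle $v$ born at time $b_v$ at the point $y$ receives a life $(X^v,\tau_v,\eta_v)$ with law $\Pi^y$, and it dies at $d_v:=b_v+\tau_v$. Given the earlier generations, the lives in one generation are independent.
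\end{itemize}
For labels which are never born we put $b_v=d_v=\infty$. The theorem of Ionescu Tulcea gives a probability kernel $(\PP^\mu)_{\mu\in\hE_\Delta}$ governing this family of lives.

Start from one particle, regarded as generation $0$. The expected number of particles of generation $n$ born by time $t$ is at most $(\beta t)^n/n!$, whatever the starting point. This is clear for $n=0$. If it holds for $n$, then conditioning on the first life and using \eqref{death} bounds the expected number for $n+1$ by
\[
\int_0^t\beta\,\frac{(\beta(t-u))^n}{n!}\,du=\frac{(\beta t)^{n+1}}{(n+1)!}.
\]
Summing over $n$ and over the initial particles, we see that almost surely only finitely many particles are born in each bounded time interval. We discard the exceptional set.

Put $Z_t:=\Delta$ if $\eta_v=\Delta$ and $d_v\leqslant t$ for some $v$, and otherwise
\[
Z_t:=\sum_{v:\ b_v\leqslant t<d_v}\delta_{X^v(t-b_v)} .
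\]
We record three immediate consequences of the construction.

\smallskip
\noindent(Z1) The birth and death times cut $[0,\infty)$ into a locally finite family of intervals $[a,a')$. On each of them, either $Z\equiv\Delta$, or $Z_s=\sum_{v\in V}\delta_{X^v(s-b_v)}$ for a fixed finite set $V$. In particular $Z$ is c\`adl\`ag in $\hE_\Delta$. Also $Z_0=\mu$ under $\PP^\mu$.

\smallskip
\noindent(Z2) If $\mu=\delta_{x_1}+\dots+\delta_{x_m}$, then under $\PP^\mu$ the process $Z$ is the sum of $m$ independent copies of $Z$ started at $\delta_{x_1},\dots,\delta_{x_m}$.

\smallskip
\noindent(Z3) Under $\PP^{\delta_x}$, let $(X,\tau,\eta)$ be the life of the first particle. Then $Z_s=\delta_{X_s}$ for $s<\tau$. Given this life, with $\tau<\infty$, the process $Z_{\tau+\cdot}$ is a copy of $Z$ started at $\eta$.

\begin{proposition}\label{tree}
Let $p_t(\mu,\cdot)$ be the law of $Z_t$ under $\PP^\mu$. Then $(p_t)_{t\geqslant0}$ is a transition function on $\hE_\Delta$, and $Z$ is a Markov process with this transition function. The restriction $\hH_t$ of $p_t$ to $\hE$ is a branching kernel and satisfies \eqref{Hhat}.
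\end{proposition}

\begin{proof}
Fix $n\geqslant1$, times $t_1,\dots,t_n\geqslant0$ and $\vf_1,\dots,\vf_n\in\Bu$. Put
\[
\Phi(w):=\prod_{i=1}^n\widehat{\vf_i}(w(t_i)),\qquad h_t(x):=\EE^{\delta_x}\Phi(Z_{t+\cdot}).
\]
The function $h$ is Borel in $(t,x)$, with values in $[0,1]$. Since $\Phi(w+w')=\Phi(w)\Phi(w')$, property (Z2) gives
\begin{equation}\label{product}
\EE^\mu\Phi(Z_{t+\cdot})=\widehat{h_t}(\mu),\qquad\mu\in\hE_\Delta .
\end{equation}

We split $h_t(x)$ according to the life span $\tau$ of the first particle. On $[\tau>t]$, the process $Z_{t+\cdot}$ arises from $(\theta_tX,\tau-t,\eta)$ by the same rule (Z3) by which $Z$ arises from $(X,\tau,\eta)$. By \eqref{survival}, this event contributes $T^c_th_0(x)$. On $[\tau\leqslant t]$, the conditional expectation of $\Phi(Z_{t+\cdot})$ given the first life is $\widehat{h_{t-\tau}}(\eta)$, by (Z3) and \eqref{product}. By \eqref{death}, this event contributes $\int_0^tT^c_u(cB\widehat{h_{t-u}})(x)\,du$. So $h$ solves \eqref{eq} with initial function $h_0$, and uniqueness gives $h_t=H_th_0$.

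The case $n=1$, $t_1=0$ yields $p_t\widehat\vf=\widehat{H_t\vf}$ for all $\vf\in\Bu$, which is \eqref{Hhat}. The branching property follows from (Z2). Returning to a general $\Phi$, we get
\[
\EE^\mu\Phi(Z_{t+\cdot})=\widehat{H_th_0}(\mu)=p_t\widehat{h_0}(\mu)=\int p_t(\mu,d\nu)\,\EE^\nu\Phi(Z).
\]
The functionals $\Phi$ are closed under products and generate the $\sigma$-algebra of $D(\hE_\Delta)$. So the outer equality holds for every bounded measurable functional. As $Z_0=\nu$ under $\PP^\nu$, induction on $n$ gives
\[
\EE^\mu\prod_{i=1}^nF_i(Z_{t_i})=p_{t_1}\big(F_1\,p_{t_2-t_1}(F_2\cdots p_{t_n-t_{n-1}}F_n)\big)(\mu)
\]
for $t_1\leqslant\dots\leqslant t_n$ and bounded Borel functions $F_i$ on $\hE_\Delta$. This contains both the semigroup property and the Markov property.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $X$ be a conservative standard process with Borel transition function on a Lusin topological space $E$. Let $c\geqslant0$ be a bounded Borel function, and let $B$ be a sub-Markovian kernel from $E$ to $\hE$ such that $Bl_1$ is bounded. Then $(\hH_t)_{t\geqslant0}$ is the transition function of a standard branching process with state space $\hE$. If $B1=1$, this process is conservative.
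\end{theorem}

\begin{proof}
We apply Lemma \ref{criterion} to $Z$, with $G=\hE_\Delta$ and the family $\ck$ of Section 3. Fix an initial law, a time $t>0$ and a continuous $\vf\in\Bu$, and put $f:=H_t\vf$. By Proposition \ref{tree} we have $p_t\widehat\vf=\widehat f$, so we must check that $\widehat f$ is continuous along $Z$.

Conditionally on $v$ being born, the path $X^v$ has law $P^\nu$, where $\nu$ is the law of its birthplace. There are countably many labels. So by Proposition \ref{key}, outside a single null set, $f$ is continuous along all the paths $X^v$. On an interval $[a,a')$ as in (Z1), either $Z\equiv\Delta$, or
\[
\widehat f(Z_s)=\prod_{v\in V}f\big(X^v(s-b_v)\big).
\]
This finite product is right continuous on $[a,a')$. Its left limit at a finite $s\in(a,a']$ is
\[
\prod_{v\in V}f\big(X^v((s-b_v)-)\big)=\widehat f(Z_{s-}).
\]
Hence $\widehat f$ is continuous along $Z$.

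By Lemma \ref{criterion}, the realization of $Z$ on $D(\hE_\Delta)$ is a conservative standard process on $\hE_\Delta$. The point $\Delta$ is an isolated trap. Regarding it as the cemetery, we obtain a standard process on $\hE$ with transition function $(\hH_t)$, and it is a branching process by Proposition \ref{tree}. If $B1=1$, no offspring equals $\Delta$, and the life time is infinite.
\end{proof}

\begin{remark}
$(i)$ Theorem \ref{main} contains \cite[Theorem 4.10]{BL16}. Condition $(*)$ is not needed, and neither are the standing assumptions made there that $B1=1$, $\beta_1:=\|Bl_1\|_\infty>1$ and $c<\beta_1/(\beta_1-1)$.

$(ii)$ Proposition \ref{key} cannot be improved to continuity on $E$. If $X$ does not move and particles die without children, then $H_t\vf=1-e^{-ct}(1-\vf)$, which in general is as discontinuous as $c$.
\end{remark}

\section{Application: a superprocess as base process}

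Let $F$ be a Lusin topological space and $M(F)$ the space of finite measures on $F$ with the weak topology, which is again a Lusin space. Let $Y$ be a conservative standard process on $F$ with Borel transition function. Consider a branching mechanism
\[
\Phi(x,\lambda)=-b(x)\lambda-a(x)\lambda^2+\int_0^\infty(1-e^{-\lambda s}-\lambda s)\,N(x,ds),
\]
where $N$ is a kernel and the functions $a\geqslant0$, $b$ and $\int(s\wedge s^2)N(\cdot,ds)$ are bounded and Borel. It is known that the $(Y,\Phi)$-superprocess has a conservative standard (Hunt) realization on $M(F)$ with Borel transition function; see \cite{Fi88} and \cite[Chapter 5]{Li11}.

\begin{corollary}
Let $c\geqslant0$ be a bounded Borel function on $M(F)$, and let $B$ be a sub-Markovian kernel from $M(F)$ to $\widehat{M(F)}$ such that $Bl_1$ is bounded. Then there is a standard branching process on $\widehat{M(F)}$ with killing rate $c$, offspring kernel $B$, and the $(Y,\Phi)$-superprocess as base process.
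\end{corollary}

\begin{proof}
Apply Theorem \ref{main} with $E=M(F)$.
\end{proof}

This extends \cite[Corollary 5.1]{BL16}, where $F$ is locally compact, $Y$ is a Feller process and the coefficients are constant.

\section*{Appendix}

\noindent\textbf{(A1) Proof of Lemma \ref{criterion}.}
Fix an initial law and write $\EE$ for the corresponding expectation. By Section 2, it suffices to prove the strong Markov property and quasi-left continuity on the original probability space. By truncation it suffices to treat bounded stopping times.

Let $T$ be a bounded stopping time, $\Lambda\in\cf_T$, $F\in\ck$ and $t>0$. The times $T_n:=2^{-n}(\lfloor2^nT\rfloor+1)$ decrease to $T$. Since $T<T_n$, the event $\Lambda\cap[T_n=r]$ belongs, up to a null set, to $\sigma(Z_s:s\leqslant r)$. The simple Markov property therefore gives
\[
\EE\big(F(Z_{T_n+t});\Lambda\big)=\EE\big(p_tF(Z_{T_n});\Lambda\big).
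\]
Both $F$ and $p_tF$ are continuous along $Z$, so in the limit the same equality holds with $T$ in place of $T_n$. As $\ck$ generates the Borel $\sigma$-algebra, the monotone class theorem extends it to all bounded Borel $F$. This is the strong Markov property.

Now let $T_n$ be stopping times increasing to a bounded time $T$. Put $W:=\lim_nZ_{T_n}$ and $W_t:=\lim_nZ_{T_n+t}$. Let $F\in\ck$ and let $g$ be bounded and continuous. By the strong Markov property,
\[
\EE\big(g(Z_{T_n})F(Z_{T_n+t})\big)=\EE\big(g(Z_{T_n})\,p_tF(Z_{T_n})\big).
\]
Since $p_tF$ is continuous along $Z$, letting $n\to\infty$ gives
\[
\EE\big(g(W)F(W_t)\big)=\EE\big(g(W)\,p_tF(W)\big).
\]
Let $t\downarrow0$. The point $W_t$ is either $Z_{T+t}$ or $Z_{(T+t)-}$, so $W_t\to Z_T$. Also $p_tF\to F$ pointwise, because $Z$ is right continuous and starts at $z$ under $\PP^z$. Hence
\[
\EE\big(g(W)F(Z_T)\big)=\EE\big(g(W)F(W)\big).
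\]
Applying this to the pairs $(1,F^2)$ and $(F,F)$ in place of $(g,F)$, we obtain $\EE(F(Z_T)-F(W))^2=0$. A countable subfamily of $\ck$ separates the points, so $W=Z_T$ a.s. \hfill$\square$

\medskip
\noindent\textbf{(A2) Proof of Proposition \ref{equation}.}
For a Borel function $h:[0,\infty)\times E\to[0,1]$, the right side of \eqref{eq} is
\[
(\Gamma h)_t(x):=E^x\Big(e^{-A_t}\vf(X_t)+\int_0^te^{-A_u}c(X_u)\,B\widehat{h_{t-u}}(X_u)\,du\Big).
\]
The function $\Gamma h$ is Borel. It takes values in $[0,1]$ because $e^{-A_t}+\int_0^te^{-A_u}c(X_u)\,du=1$. By the inequality in \eqref{hat} and induction on $n$, any two such functions $h,h'$ satisfy
\[
\|(\Gamma^nh)_t-(\Gamma^nh')_t\|_\infty\leqslant\frac{(\beta t)^n}{n!},\qquad t\geqslant0 .
\]
So $\Gamma$ has at most one fixed point. Taking $h=0$ and $h'=\Gamma^k0$, we see that $\Gamma^n0$ converges uniformly on $[0,t]\times E$ for each $t$. By dominated convergence the limit is a fixed point.

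Suppose that $\vf$ is continuous. By quasi-left continuity, $X$ is a.s.\ continuous at each fixed time. Dominated convergence then shows that if $t\mapsto h_t(x)$ is continuous for every $x$, the same is true of $\Gamma h$. This property passes to all the iterates $\Gamma^n0$ and to their locally uniform limit. \hfill$\square$

\end{document}
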